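\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathsf D}
\newcommand{\Do}{\mathsf D_{\mathrm o}}
\newcommand{\dd}{\mathsf d}
\newcommand{\ee}{\mathsf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Large Davenport Constant and the Largest Element Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite unordered sequence over a finite group $G$ is product-one if some ordering of its terms multiplies to the identity. The \emph{large Davenport constant} $\DD(G)$ is the greatest length of a product-one sequence that does not split into two nonempty product-one sequences. It is at least the largest order $\ee(G)$ of an element of $G$. We prove that this trivial bound is always correct up to a subpolynomial factor: for every $\varepsilon>0$ and every sufficiently large finite group $G$,
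$$\ee(G)\le \DD(G)\le \ee(G)\,|G|^{\varepsilon}.$$
Thus a minimal product-one sequence of length $|G|^a$ forces a cyclic subgroup of order at least $|G|^{a-o(1)}$. The main step is to prove the same estimate for the ordered Davenport constant, where terms may be omitted but not rearranged.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A sequence over $G$ is a finite multiset of elements of $G$, and it is called product-one if its terms multiply to $1$ in some order. The \emph{small Davenport constant} $\dd(G)$ is the greatest length of a sequence without a nonempty product-one subsequence. The \emph{large Davenport constant} $\DD(G)$ is the greatest length of an atom, that is, of a nonempty product-one sequence which cannot be split into two such sequences. Write $\ee(G)$ for the largest order of an element of $G$. Repeating one element gives the first of the inequalities
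\begin{equation}\label{basic}
\ee(G)\le \dd(G)+1\le \DD(G)\le |G|,
\end{equation}
and the others are in \cite[Lemma 2.4]{GG}. See \cite{CDG} for the role of these constants in factorization theory and invariant theory.

For abelian $G$, van Emde Boas and Kruyswijk \cite{EK} proved that $\DD(G)\le \ee(G)\big(1+\ln(|G|/\ee(G))\big)$. So long atoms in abelian groups require large cyclic subgroups. The general bounds for non-abelian groups are much weaker. For non-cyclic $G$, with $p$ the least prime dividing $|G|$, Olson and White \cite{OW} showed that $\dd(G)\le |G|/2$, and Qu, Li and Teeuwsen \cite{QLT} that $\dd(G)\le |G|/p+p-2$. Geroldinger and Grynkiewicz \cite{GG} computed $\DD(G)$ for groups with a cyclic subgroup of index $2$. Grynkiewicz \cite{Gr} then proved that $\DD(G)\le \dd(G)+2|G'|-1$, where $G'$ is the commutator subgroup, and that $\DD(G)\le 2|G|/p$ for non-cyclic $G$. For a non-abelian simple group, all of these upper bounds have the order of $|G|$.

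More is known for two related invariants. Heged\H us, Mar\'oti and Pyber \cite{HMP} showed that a Noether number of at least $c|G|$ forces a cyclic subgroup of bounded index. Groups of large diameter are constrained by results of Breuillard and Tointon \cite{BT} and of Eberhard, Maini, Sabatini and Tracey \cite{EMST}. The diameter is only a lower bound for $\DD(G)$ \cite[Proposition 5.6]{CDS}, however. Generators may be reused at will, while each term of an atom must be used exactly once.

We prove that the abelian picture holds for all finite groups. For every $\varepsilon>0$,
\begin{equation}\label{main}
\DD(G)\le \ee(G)\,|G|^{\varepsilon}\qquad\text{whenever } |G|\ge n_0(\varepsilon).
\end{equation}
Together with \eqref{basic}, this determines $\log\DD(G)/\log|G|$ up to $o(1)$, uniformly in $G$. The exponent of $\ee(G)$ is optimal, and $\DD(C_2^r)=r+1$ shows that $|G|^\varepsilon$ cannot be replaced by a constant. The proof uses the classification of finite simple groups and gives no explicit value of $n_0(\varepsilon)$.

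Section \ref{sec-prelim} introduces ordered sequences and collects the main results we quote. In Section \ref{sec-chief}, we bound the ordered Davenport constant in terms of a parameter that counts small non-central chief factors. There the structure of approximate groups shows that the subproducts of a suitable sequence contain a large coset, and a $p$-adic argument moves this coset to the identity. Section \ref{sec-perm} treats permutation groups. This is used in Section \ref{sec-red} to pass, at small cost, to a subgroup in which the parameter is negligible. In Section \ref{sec-gen}, we deduce the general bound for ordered sequences, then \eqref{main}, and record some consequences.

\section{Notation and Preliminaries}\label{sec-prelim}

Logarithms are to base $2$, and $\lambda(G)=\max\{1,\lceil\log|G|\rceil\}$. A chain of subgroups of $G$ has at most $\lambda(G)$ strict inclusions, so every generating set contains one of size at most $\lambda(G)$. We write $x\ll y$ for $x=O(y)$. For a sequence $S$, let $|S|$ be its length, $\pi(S)$ the set of products of its orderings, and $S_L$ the subsequence of terms lying in a subgroup $L$. The set $\pi(S)$ lies in one coset of $G'$. Adjoining and removing a sequence $T$ are denoted by $S\bdot T$ and $S\bdot T^{[-1]}$.

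Let $Y=(y_1,\dots,y_N)$ be an \emph{ordered} sequence over $G$. For $I\subseteq[1,N]$, let $y_I$ be the product of the $y_i$ with $i\in I$, taken in increasing order, and put
$$R(Y)=\{y_I:\ I\subseteq[1,N]\}.$$
Thus $1\in R(Y)$, and $R(Y_1Y_2)=R(Y_1)R(Y_2)$ for a concatenation. We call $Y$ \emph{free} if $y_I\ne1$ for all nonempty $I$. The \emph{ordered Davenport constant} $\Do(G)$, studied for $p$-groups by Dimitrov \cite{Di}, is one more than the greatest length of a free sequence. It is monotone under inclusion of subgroups, and $\ee(G)\le\Do(G)\le|G|$.

A \emph{block sequence} of $Y$ is an ordered sequence $(y_{I_1},\dots,y_{I_m})$, where the $I_j$ are nonempty and $\max I_j<\min I_{j+1}$. For an integer $E\ge1$, we call $Y$ \emph{$E$-bounded} if each of its block sequences has at most $E$ terms of order greater than $E$. Freeness and $E$-boundedness pass to block sequences, and every ordered sequence over $G$ is $\ee(G)$-bounded.

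\begin{lemma}\label{lem-basic}
Let $Y=(y_1,\dots,y_N)$ be an ordered sequence over $G$.
\begin{itemize}
\item[(i)] If $K\unlhd G$, then $Y$ has a block sequence over $K$ of length $\lfloor N/\Do(G/K)\rfloor$. Hence $\Do(G)\le\Do(K)\Do(G/K)$.
\item[(ii)] For all $I,J\subseteq[1,N]$, there is $I'$ with $y_{I'}=y_I$ and $|I'\triangle J|<\Do(G)$. Hence, for $X\subseteq G$, each element of $\la X\ra$ is a product of fewer than $\Do(G)$ elements of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), cut $Y$ into intervals of length $\Do(G/K)$. For (ii), choose $I'$ with $y_{I'}=y_I$ and $|I'\triangle J|$ minimal. Put $q_i=y_{I'\cap[1,i-1]}$ and $z_i=q_iy_i^{\pm1}q_i^{-1}$, with the minus sign when $i\in I'$. Then
\begin{equation}\label{flip}
y_{I'\triangle F}=z_F\,y_{I'}\qquad\text{for all }F\subseteq[1,N],
\end{equation}
as one sees by changing the positions in $F$ from right to left. By minimality, $(z_i)_{i\in I'\triangle J}$ is free. The last assertion is the case $J=\emptyset$.
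\end{proof}

A sequence over a group $L$ is \emph{$s$-spread over $L$} if every proper subgroup of $L$ misses at least $s$ of its terms.

\begin{lemma}\label{lem-spread}
\begin{itemize}
\item[(i)] A sequence that is $s$-spread over $L$ contains $\lfloor s/\lambda(L)\rfloor$ disjoint subsequences, each generating $L$ and of length at most $\lambda(L)$.
\item[(ii)] Given a sequence $S$ over $G$ and integers $1\le s_0\le\dots\le s_k$, there are subgroups $L_0\ge\dots\ge L_k$ such that $S_{L_j}$ is $s_j$-spread over $L_j$ and $|S|-|S_{L_j}|\le s_j\lambda(G)$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), choose the subsequences greedily. For (ii), start from $G$. At stage $j$, keep passing to a proper subgroup that misses fewer than $s_j$ of the remaining terms, until there is none. There are at most $\lambda(G)$ such steps altogether.
\end{proof}

The next statement combines a theorem of Tao \cite[Theorem 4.6]{Tao} with the main theorem of Breuillard, Green and Tao \cite[Theorem 1.6]{BGT}.

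\begin{theorem}\label{thm-BGT}
Let $A_1,A_2\subseteq G$ be nonempty with $|A_1A_2|\le K\min\{|A_1|,|A_2|\}$. Then there are a symmetric set $A\ni1$ and subgroups $M\unlhd\Gamma\le G$ with the following properties. The set $A_1$ is covered by $O_K(1)$ left translates of $A$, and $|A^n|\ll_{K,n}|A_1|$ for each $n$. The set $A$ is covered by $O_K(1)$ left cosets of $\Gamma$, and $M\subseteq A^4$. The group $\Gamma/M$ is nilpotent, with class and number of generators $O_K(1)$.
\end{theorem}

We use Jordan's theorem that a finite subgroup of $\GL_n(\mathbb C)$ has an abelian normal subgroup of index $O_n(1)$, and its extension by Larsen and Pink \cite[Theorem 0.2]{LP}.

\begin{theorem}\label{thm-LP}
A finite subgroup of $\GL_n$ over a field of characteristic $\ell>0$ has normal subgroups $\Gamma_3\le\Gamma_2\le\Gamma_1$ such that $\Gamma_1$ has index $O_n(1)$, $\Gamma_1/\Gamma_2$ is a direct product of simple groups of Lie type in characteristic $\ell$, $\Gamma_2/\Gamma_3$ is abelian, and $\Gamma_3$ is an $\ell$-group.
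\end{theorem}

Finally, we need three $p$-adic facts.
\begin{itemize}
\item[(P1)] If a pro-$p$ group has a neighborhood base of open normal subgroups with a bounded number of generators, then it has an open normal uniform subgroup \cite[Chapters 3 and 4]{DDMS}.
\item[(P2)] A uniform pro-$p$ group can be identified with a Lie lattice $\Z_p^n$. Multiplication is then given by the Campbell--Hausdorff series, which has coefficients in $\Z_p$ in these coordinates. We have $x^t=tx$ for $t\in\Z_p$, and each $p^j\Z_p^n$ is a normal subgroup whose cosets are its additive cosets \cite[Chapters 4 and 9]{DDMS}.
\item[(P3)] A system of $r$ forms of degrees between $1$ and $D$ over $\Q_p$ has a nontrivial zero once the number of variables is large in terms of $p$, $r$ and $D$ (Brauer \cite{Br}).
\end{itemize}

\section{Upper Bounds Involving Small Chief Factors}\label{sec-chief}

For an integer $B\ge2$, let $\theta_B(G)$ be the largest $s$ for which there are subgroups
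\begin{equation}\label{chain}
G\ge H_1\ge\dots\ge H_{s+1}\qquad\text{with }H_{j+1}\le \mathsf C_{H_j}(V_j)\text{ for }j\in[1,s],
\end{equation}
where $V_j$ is a non-central chief factor of $H_j$ of order at most $B$. This section is devoted to the following bound.

\begin{theorem}\label{thm-chief}
For every $\varepsilon>0$ there is $B$ such that every free, $E$-bounded sequence $Y$ over a finite group $G$ satisfies
$$|Y|\le E\,\lambda(G)^4\,|G|^{\varepsilon}\,(2\cdot B!)^{\theta_B(G)+1}.$$
\end{theorem}

Element orders enter its proof only through the first lemma, an expansion argument of the kind used in \cite{ALM}.

\begin{lemma}\label{lem-sat}
Let $Z$ be an $E$-bounded sequence over $G$, and let $\lambda=\lambda(G)$. Then some subgroup $L$ contains all but $5E\lambda^4$ terms of $Z$ and satisfies $(R(Z)\cap L)L'=L$.
\end{lemma}

\begin{proof}
Discard the at most $E$ terms of order greater than $E$, and apply Lemma \ref{lem-spread} with $s=4E\lambda^3$. This gives $L$ and $4E\lambda^2$ disjoint generating subsequences $X$, each of length at most $\lambda$.

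Write $A=L/L'$ additively. If $\Sigma\subseteq A$ and $|\Sigma|\le|A|/2$, then by averaging some $a\in A$ has $|(\Sigma+a)\setminus\Sigma|\ge|\Sigma|/2$. For each $X$, the element $a$ is a sum of at most $E\lambda$ elements of $X$. So some term $x$ of $X$ has $|\Sigma+\{0,x\}|\ge(1+\frac1{2E\lambda})|\Sigma|$. Hence the subsums of any $2E\lambda^2$ of the subsequences cover more than half of $A$. Two such sets add up to $A$.
\end{proof}

Put $w(Z)=|R(Z)|\,|\la Z\ra|$. Call a nonempty ordered sequence $Z$ \emph{$d$-tight} if
$$w(Z')\ge(|Z'|/|Z|)^d\,w(Z)\qquad\text{for every block sequence $Z'$ of $Z$}.$$
Neither factor of $w$ increases on passing to a block sequence. So if $Z$ is $d$-tight and $|Z'|\ge|Z|/t$, then
\begin{equation}\label{tight}
|R(Z)|\le t^d|R(Z')|\qquad\text{and}\qquad|\la Z\ra:\la Z'\ra|\le t^d.
\end{equation}

\begin{lemma}\label{lem-coset}
For all $d,t\ge1$ there is $C=C(d,t)$ with the following property. Let $Z$ be $d$-tight and $E$-bounded, let $H=\la Z\ra$, and suppose $|Z|\ge CE\lambda(H)^4$. If $Z'$ is a block sequence of $Z$ with $|Z'|\ge|Z|/t$, then $R(Z')$ contains a coset of a normal subgroup of $H$ of index at most $C$.
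\end{lemma}

\begin{proof}
Implied constants depend only on $d$ and $t$, and $C$ is taken large in terms of them.

\emph{Step 1: $|R(Z)|\gg|H|$.} Cut $Z$ into nearly equal intervals $Z_1,Z_2$. By \eqref{tight}, Theorem \ref{thm-BGT} applies to $R(Z_1)$ and $R(Z_2)$; let $A,M,\Gamma$ be as there. The initial products of $Z_1$ lie in $O(1)$ left cosets of $\Gamma$. The quotients of successive initial products in the most frequent coset form a block sequence over $\Gamma$ of length $\gg|Z|$. Applying Lemma \ref{lem-sat} to it, and then \eqref{tight}, gives $L\le\Gamma$ with
$$|H:L|\ll1\qquad\text{and}\qquad(R(Z_1)\cap L)L'=L.$$

Let $R(Z_1)$ be covered by $m\ll1$ left translates of $A$. For one of them, $xA\cap L$ has image of density at least $1/m$ in $L/L'$. Hence so does the symmetric set $D=A^2\cap L\ni1$. By the usual packing of translates along a geodesic, $D^{3m}$ maps onto a subgroup of $L/L'$. That subgroup has index at most $m$, so it contains all $u$-th powers, where $u=m!$.

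The group $\bar L=L/(L\cap M)$ embeds in $\Gamma/M$. It therefore has bounded class and generators $x_1,\dots,x_r$ with $r\ll1$. In $\gamma_i(\bar L)/\gamma_{i+1}(\bar L)$, the $u^i$-th powers form a subgroup of bounded index. Each of them is a product of $r^i$ commutators of the form $[x_{j_1}^{ua},x_{j_2}^u,\dots,x_{j_i}^u]$. These depend only on their entries modulo $\bar L'$, so the entries may be taken from $D^{3m}$. Multiplying over $i$ shows that $D^{O(1)}$ has image of size $\gg|\bar L|$. Since $M\subseteq A^4$, we get $|H|\ll|L|\ll|A^{O(1)}|\ll|R(Z)|$.

\emph{Step 2.} We use Bogolyubov's argument. Cut $Z'$ into nearly equal intervals $Z'_1,\dots,Z'_4$. By Step 1 and \eqref{tight}, the sets $A_i=R(Z'_i)$ have density at least some $\alpha\gg1$ in $H$. For an irreducible unitary representation $\rho$ of degree $d_\rho$, let $M_i(\rho)$ be the average of $\rho$ over $A_i$. Parseval's identity gives $\sum_\rho d_\rho\|M_i(\rho)\|_{\rm HS}^2\le1/\alpha$. The function
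$$f(g)=\sum_\rho d_\rho\tr\big(M_1(\rho)M_2(\rho)M_3(\rho)\rho(g)^{-1}\big)$$
is nonnegative, has mean $1$, and has support $A_1A_2A_3$.

Let $\sigma$ be the direct sum of the $\rho$ with $\|M_2(\rho)\|_{\rm op}\ge\alpha/4$, and let $K=\ker\sigma$. Then $\dim\sigma\le16/\alpha^3$. By Cauchy--Schwarz, the other $\rho$ contribute at most $1/4$ to $f$ in absolute value. So $f$ varies by at most $1/2$ on each coset of $K$, and $A_1A_2A_3$ contains a coset $gK$.

By Jordan's theorem, some $H_0\unlhd H$ of bounded index has $H_0'\le K$. By Lemma \ref{lem-basic}(i), $Z'_4$ has a block sequence over $H_0$ of length $\gg|Z|$. Lemma \ref{lem-sat} and \eqref{tight} now give $L_0\le H_0$ of bounded index with $(A_4\cap L_0)L_0'=L_0$. As $L_0'\le K$, we get $R(Z')\supseteq gKA_4\supseteq gL_0$. Replace $L_0$ by its normal core.
\end{proof}

Lemma \ref{lem-coset} says nothing about the position of the coset. The next lemma will let us move it to the identity. Its first step is Krener's argument from control theory \cite{Kr}.

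\begin{lemma}\label{lem-padic}
Let $P$ be a nontrivial uniform pro-$p$ group. There is $m$ such that, whenever each of $X_1,\dots,X_m\subseteq P$ topologically generates an open subgroup, there are $x_i\in X_i$ for which $x_1^{\Z_p}\cdots x_m^{\Z_p}$ contains an open subgroup.
\end{lemma}

\begin{proof}
Identify $P$ with $\Z_p^n$ as in (P2), and let $\mathfrak g=\Q_p^n$ be its Lie algebra. Each $X_i$ generates $\mathfrak g$, since a proper subalgebra meets $P$ in a closed subgroup that is not open. For $x=(x_1,\dots,x_k)$, put $F_x(t)=x_1^{t_1}\cdots x_k^{t_k}$.

We first choose $x_i\in X_i$, for $i\in[1,n]$, so that the differential of $F_x$ has rank $n$ somewhere. Suppose $F_{(x_1,\dots,x_k)}$ has rank $k<n$ at some point. Near that point it parametrizes a $k$-dimensional submanifold. The left-invariant vector fields of the elements of $X_{k+1}$ cannot all be everywhere tangent to it, because their iterated brackets would be tangent too. So for some $x_{k+1}\in X_{k+1}$, the map $F_{(x_1,\dots,x_{k+1})}$ has rank $k+1$ at a point $(t,0)$, as required.

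For an $n$-tuple $x$, let $\Delta_x(t)$ be the Jacobian determinant of $F_x$. It is a power series in $t$ whose coefficients are polynomials in $x$. By Hilbert's basis theorem there is $D\ge1$, depending only on $P$, such that every nonzero $\Delta_x$ has a nonzero coefficient of degree at most $D$. For the tuple chosen above, there is thus $v\in\Z_p^n$ with $|\Delta_x(sv)|\gg|s|^D$ as $s\to0$. By Hensel's lemma, the image of $F_x$ contains every $y$ with $\|y-F_x(sv)\|<|\Delta_x(sv)|^2$.

Now take $m=nK$ and apply this to $K$ successive groups of $n$ sets. We obtain maps $F_a$ and vectors $v_a$ for $a\in[1,K]$. The map
$$\Psi(\xi)=F_1(\xi_1v_1)\cdots F_K(\xi_Kv_K)$$
is given by $n$ power series without constant term. Choose $K$ by (P3), so that their homogeneous parts of degree at most $2D$ have a common zero $\xi\in\Z_p^K\setminus\{0\}$. Then $\|\Psi(s\xi)\|\le|s|^{2D+1}$ for $s\in\Z_p$.

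Fix $a$ with $\xi_a\ne0$. The image of $F_a$ contains a ball of radius $\gg|s|^{2D}$ about $F_a(s\xi_av_a)$. For small $s\ne0$, this ball is a coset of an open normal subgroup $N$ containing $\Psi(s\xi)$. So the product of the images of $F_1,\dots,F_K$ contains $\Psi(s\xi)N=N$.
\end{proof}

\begin{lemma}\label{lem-core}
For every $d\ge1$ there is $B$ with the following property. If $Z$ is free, $d$-tight and $E$-bounded, $H=\la Z\ra$, and $|Z|\ge BE\lambda(H)^4$, then $H$ has a non-central chief factor of order at most $B$.
\end{lemma}

\begin{proof}
Suppose there is a counterexample for every integer $B$. Let $H$ and $Z$ now denote their ultraproduct along a nonprincipal ultrafilter. Subgroups of $H$, block sequences and subproducts are understood to be internal, that is, to be ultraproducts of the corresponding finite objects. Both $H$ and $|Z|$ are infinite. Call a block sequence \emph{large} if its length is at least $|Z|/t$ for some finite $t$. Lemma \ref{lem-coset} and \eqref{tight} apply to all large block sequences.

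Let $\widehat H$ be the inverse limit of the groups $H/U$, where $U$ runs over the internal normal subgroups of finite index. We identify each such $U$ with the corresponding open normal subgroup of $\widehat H$. By assumption every $H/U$ is nilpotent, so $\widehat H=\prod_pP_p$ with $P_p$ a pro-$p$ group. Let $\overline R(Z')$ be the closure of the image of $R(Z')$ in $\widehat H$. Cut $Z$ into nearly equal intervals $Z_1,Z_2,Z_3$, and let $C=C(d,9)$.

\emph{Step 1: $\overline R(Z_1)\supseteq\prod_{p>C}P_p$.} Fix a quotient $Q=H/U$ of order $q\ge2$. After discarding finitely many terms, partition $Z_1$ into intervals of length $q^j$, for each level $j\in[0,2q^2]$. Call an interval of level $j\ge1$ stable if its $q$ subintervals of level $j-1$ all generate the same subgroup of $Q$.

Consider the average, over intervals of level $j$, of the logarithm of the order of the subgroup of $Q$ generated. It lies in $[0,\log q]$ and is nondecreasing in $j$. It increases by at least $1/(2q)$ at every level where more than half of the intervals are unstable. Hence, at some level, at least half are stable. These form a subsequence $Z'$ with $|Z'|\ge|Z|/9$.

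The subproducts of a stable interval fill the subgroup of $Q$ that it generates, because each of its $q$ subintervals enlarges the set of subproducts until this happens. So the image of $R(Z')$ in $Q$ is a product of subgroups. Since $Q$ is nilpotent, this image is the direct product of its projections to the Sylow subgroups, and each projection contains $1$. By Lemma \ref{lem-coset}, the projections for $p>C$ are surjective. As $Q$ was arbitrary, Step 1 follows.

\emph{Step 2: each infinite $P_p$ has an open normal uniform subgroup.} Let $\Phi_0=P_p$, let $\Phi_{j+1}$ be the Frattini subgroup of $\Phi_j$, and let $k_j$ be the minimal number of generators of $\Phi_j$. Olson \cite{Ol} showed that $\Do(C_p^k)=k(p-1)+1\le pk$. Suppose $k_0,\dots,k_{i-1}$ are finite and $\Phi_i$ maps continuously onto $C_p^k$. By repeated use of Lemma \ref{lem-basic}(i), there is a block sequence whose $p$-components lie in the kernel of this map and whose length is at least $|Z|/(2pk\prod_{j<i}2pk_j)$. So \eqref{tight} gives
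$$p^{k_0+\dots+k_{i-1}+k}\le\Big(2pk\prod_{j<i}2pk_j\Big)^d.$$
Thus every $k_i$ is finite. Since $p^k/(2pk)^d\to\infty$, the same inequality shows that $k_i$ does not tend to infinity. The $\Phi_i$ form a neighborhood base, so (P1) applies.

\emph{Step 3: if $Z'$ is large, then $\overline R(Z')$ contains an open subgroup of $P_p$.} For a block sequence $W$ of length at least $|Z|/t$, with $t$ finite, let $X(W)$ be the set of $x\in\widehat H$ such that every neighborhood of $x$ contains infinitely many terms of $W$. For such $x$, the set $\overline R(W)$ contains all positive powers of $x$, and hence contains $x_p^{\Z_p}$, where $x_p$ is the $p$-component of $x$. By compactness, for each $U$, all but finitely many terms of $W$ lie in $X(W)U$. So $\la X(W)\ra U$ has index at most $(2t)^d$ by \eqref{tight}. As this bound is independent of $U$, the set $X(W)$ topologically generates an open subgroup.

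We may assume $P_p$ is infinite; let $P$ be given by Step 2. Pass to a large block sequence of $Z'$ whose $p$-components lie in $P$. Cut it into large intervals $W_1,\dots,W_m$, and apply Lemma \ref{lem-padic} to the projections of the sets $X(W_i)$ to $P$. This proves Step 3.

\emph{Step 4.} Cut $Z_2$ into one large interval for each prime $p\le C$. By Steps 1 and 3, $\overline R(Z_1Z_2)$ contains an open normal subgroup $U_0$ of $\widehat H$. Take a large block sequence of $Z_3$ over $U_0$ and cut it into large intervals $W_1,W_2$. By Lemma \ref{lem-coset}, there are an internal normal subgroup $U$ of finite index and $c_1,c_2\in U_0$ with $c_iU\subseteq R(W_i)$.

Choose $a\in R(Z_1Z_2)\cap(c_1c_2)^{-1}U$. As $U$ is infinite, we can also choose $b\in c_1U$ with $b\ne1$. Then $(ab)^{-1}\in c_2U$. Hence $a\cdot b\cdot(ab)^{-1}=1$ is a nonempty subproduct of $Z$, contrary to freeness.
\end{proof}

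\begin{proof}[Proof of Theorem \ref{thm-chief}]
Take $d\ge\max\{1,2/\varepsilon\}$, take $B\ge2$ from Lemma \ref{lem-core}, and put $Y_1=Y$, which we may assume nonempty. Given $Y_j$, let $Z_j$ be a block sequence of $Y_j$ maximizing $|Z_j|/w(Z_j)^{1/d}$. Then $Z_j$ is $d$-tight and
$$|Y_j|\le|Z_j|\big(w(Y_j)/w(Z_j)\big)^{1/d}.$$
Stop if $|Z_j|<B!\,E\lambda(G)^4$. Otherwise, by Lemma \ref{lem-core}, $H_j=\la Z_j\ra$ has a non-central chief factor $V_j$ of order at most $B$. Its centralizer has index at most $B!$, so $Z_j$ has a block sequence $Y_{j+1}$ over that centralizer with $|Y_{j+1}|\ge|Z_j|/(2\cdot B!)$.

The $H_j$ form a chain \eqref{chain}, so we stop at some $j\le\theta_B(G)+1$. Multiply the inequalities, using $w(Y_{j+1})\le w(Z_j)$ and $w(Y)\le|G|^2$.
\end{proof}

\section{Upper Bounds for Permutation Groups}\label{sec-perm}

Theorem \ref{thm-chief} gives nothing for a group such as $A_5^k$, which has many small chief factors. We handle such groups by the following result.

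\begin{theorem}\label{thm-perm}
For every $\varepsilon>0$ and every $P\le S_n$, we have $\Do(P)\ll_\varepsilon(2^n|P|)^{\varepsilon}$.
\end{theorem}

Most of the work is in the case of bounded orbits.

\begin{lemma}\label{lem-power}
For each finite group $T$, we have $\Do(T^k)=2^{o(k)}$ as $k\to\infty$.
\end{lemma}

\begin{proof}
We use induction on $|T|$. By Lemma \ref{lem-basic}(i) and $\Do(C_p^k)\le pk$, we may assume $T$ is non-abelian simple. The function $f(k)=\Do(T^k)$ is submultiplicative, so $\alpha=\lim k^{-1}\log f(k)$ exists. Suppose $\alpha>0$.

For $\Sigma\subseteq[1,k]$ and $H\le T^\Sigma$, call $i\in\Sigma$ \emph{full} if $H$ contains the $i$-th factor $T_i$. If $H$ has $u$ full coordinates, then
\begin{equation}\label{full}
\Do(H)\le2^{\alpha(|\Sigma|+u)/2+o(k)}.
\end{equation}
Indeed, let $N$ be the kernel of the projection of $H$ to the coordinates on which $H$ is not surjective. By induction, $\Do(H/N)=2^{o(k)}$. By Scott's lemma \cite[p.~328]{Sc}, the projection of $H$ to the other coordinates is a direct product of diagonal copies of $T$, supported on the parts of a partition. Since $H/N$ has no composition factor $T$, the group $N$ maps isomorphically onto this product. Parts of size one are full, so there are at most $(|\Sigma|+u)/2$ parts. This proves \eqref{full}.

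Let $k$ be large, and let $Y$ be free over $T^k$ of length $f(k)-1$. Cut from $Y$ as many disjoint intervals of length $\lceil2^{0.7\alpha k}\rceil$ as possible. Their number is $n=2^{0.3\alpha k+o(k)}$; let $H_1,\dots,H_n$ be the subgroups they generate. Start with $\Sigma=[1,k]$. As long as some $i\in\Sigma$ is full in the projections to $T^\Sigma$ of at least $n/10$ of the $H_a$, remove one such $i$ from $\Sigma$. Let the final set $\Sigma$ have size $\beta k$.

\subsection*{Case 1:} $\beta\ge1/4$.

At least half of the $H_a$ have at most $\beta k/5$ full coordinates in their projection to $T^\Sigma$. By \eqref{full}, these projections have ordered Davenport constant at most $2^{0.6\alpha\beta k+o(k)}$, which is less than the length of an interval. Applying Lemma \ref{lem-basic}(i) in each of these intervals gives a free sequence over $T^{[1,k]\setminus\Sigma}$ of length at least $2^{\alpha(1-0.6\beta)k-o(k)}$. This exceeds $f((1-\beta)k)$, a contradiction.

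\subsection*{Case 2:} $\beta<1/4$.

In the $a$-th interval, keep only $O(k)$ terms that generate $H_a$. This leaves a free sequence of length $N$, where $n\le N<|T|^k$. Let $g$ be the product of a uniformly random subset of its terms. By freeness and Fourier inversion,
\begin{equation}\label{fourier}
2^{-N}=\Pr(g=1)=|T|^{-k}\sum_\rho d_\rho\tr\mathbb E\rho(g).
\end{equation}
By Lemma \ref{lem-basic}(ii), every subset is within Hamming distance $f(\beta k)$ of one whose product is trivial in $T^\Sigma$. So $g$ is trivial in $T^\Sigma$ with probability at least $(N+1)^{-f(\beta k)}$. The representations factoring through $T^\Sigma$ therefore contribute at least $|T|^{-k(f(\beta k)+1)}$ to \eqref{fourier}.

For any other irreducible $\rho$, let $i$ be the first removed coordinate for which $\rho$ is nontrivial on $T_i$. Let $\Sigma'$ be the set from which $i$ was removed. Then $\rho$ factors through $T^{\Sigma'}$, and $i$ is full in $T^{\Sigma'}$ for at least $n/10$ intervals. Fix such an interval and work in $T^{\Sigma'}$.

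Every element of $T_i$ is a word of length $k^{O(1)}$ in the terms kept from this interval, by the commutator device of \cite{BS}. Namely, for each $j\ne i$, words of length at most $|T|^2$ realize every value at $i$ while being trivial at $j$. Suppose words of length at most $\ell$ do this for each of two sets of coordinates. Then words of length at most $4|T|\ell$ do it for their union, since every element of $T$ is a product of at most $|T|$ commutators. Now $\lceil\log k\rceil$ rounds suffice.

The interval contributes to $\mathbb E\rho(g)$ a factor $M$, which is a product of $O(k)$ operators $(1+\rho(x))/2$. Let $v$ be a unit vector, and write $\|Mv\|^2=1-\delta^2$. If $v''=(v'+\rho(x)v')/2$, then $\|v'\|^2-\|v''\|^2=\|v'-v''\|^2$. So each operator in turn moves the current vector by at most $\delta$, and $\|\rho(x)v-v\|\ll k\delta$ for every kept term $x$. But $T_i$ fixes no nonzero vector, so some element of $T_i$ moves $v$ by at least $1$. Hence $\delta\ge k^{-O(1)}$.

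The factors from all other intervals have norm at most $1$, so $\|\mathbb E\rho(g)\|_{\rm op}\le\exp(-nk^{-O(1)})$. As $\sum d_\rho^2=|T|^k$, equation \eqref{fourier} yields
$$|T|^{-k(f(\beta k)+1)}\le2^{-n}+\exp(-nk^{-O(1)}).$$
This is false for large $k$, because $f(\beta k)\le2^{0.25\alpha k+o(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-perm}]
Each step of a chain \eqref{chain} removes a prime factor at most $B$ from the group order. So $\theta_B(S_m)\le Bm$. Since also $\ee(S_m)\le2^m$, Theorem \ref{thm-chief} gives $\Do(S_m)=(m!)^{o(1)}$. A primitive group of degree $m$ not containing $A_m$ has order less than $50m^{\sqrt m}$ \cite{Ma}. Hence there is $m_0$ such that every subnormal subgroup $Q$ of a primitive group of degree $m\ge m_0$ satisfies
\begin{equation}\label{prim}
\log\Do(Q)\le\varepsilon m/4+\varepsilon\log|Q|.
\end{equation}

Choose a maximal chain of block systems on each orbit of $P$. The blocks form a $P$-invariant forest with $n$ leaves and at most $2n$ vertices. The stabilizer of each non-leaf vertex acts primitively on its children. Call a vertex big if it is a block of size greater than $b$, where $b$ is to be chosen. There are at most $2n/b$ big vertices.

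Go through the big vertices, parents first, each time passing to the subgroup that fixes all children of the current vertex. This gives a subnormal series of $P$ whose factors are subnormal in the corresponding primitive groups. Its last term has orbits of size at most $b$, so it embeds in $S_b^n$. By Lemma \ref{lem-basic}(i) and \eqref{prim},
$$\log\Do(P)\le\frac{\varepsilon n}2+\varepsilon\log|P|+\frac{2n}b\log(m_0!)+\log\Do(S_b^n).$$
Choose $b$ so that the third term is at most $\varepsilon n/4$, and apply Lemma \ref{lem-power} to the fourth.
\end{proof}

\section{Subgroups with Few Small Chief Factors}\label{sec-red}

We now show that every group has an easily reached subgroup for which Theorem \ref{thm-chief} is efficient.

\begin{theorem}\label{thm-red}
Let $B\ge2$ and $\varepsilon>0$. Every sufficiently large finite group $G$ has a normal subgroup $G_1$ with
$$\Do(G/G_1)\le|G|^\varepsilon\qquad\text{and}\qquad\theta_B(G_1)\le\varepsilon\log|G|.$$
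\end{theorem}

Throughout the section, $B$ is fixed and implied constants may depend on it. For a prime $\ell$, let $\nu_\ell(H)$ be the number of prime factors $r$ of $|H|$, counted with multiplicity, such that $r\le B$ and $r\ne\ell$.

\begin{lemma}\label{lem-nu}
For every finite group $G$ and every prime $\ell$, we have $\theta_B(G)\le2\nu_\ell(G)$.
\end{lemma}

\begin{proof}
Let $\kappa(H)$ be the product of the orders of the non-central factors in a chief series of $H$. Intersecting the series with a subgroup $K$ shows that $\kappa(K)$ divides $\kappa(H)$. If $K$ centralizes an abelian non-central chief factor $V$, then $\kappa(K)$ divides $\kappa(H)/|V|$.

Consider a step of \eqref{chain}. The order of $H_j/\mathsf C_{H_j}(V_j)$ divides $B!$. If this quotient is not an $\ell$-group, then $\nu_\ell(H_{j+1})<\nu_\ell(H_j)$. If it is, then $V_j$ is an $r$-group for a prime $r\le B$, and $r\ne\ell$ because $V_j$ is non-central. In that case $\kappa$ loses a factor $r$. Each alternative occurs at most $\nu_\ell(G)$ times.
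\end{proof}

\begin{lemma}\label{lem-simple}
Let $T$ be a non-abelian simple group, with $|T|\to\infty$.
\begin{itemize}
\item[(i)] If $\ell$ is a fixed prime and $T$ is alternating or of Lie type in characteristic $\ell$, then $\nu_\ell(\Aut T)=o(\log|T|)$.
\item[(ii)] In all cases, $\theta_B(\Aut T)=o(\log|T|)$.
\end{itemize}
\end{lemma}

\begin{proof}
For alternating groups, use $\nu_\ell(S_m)\le Bm$ and Lemma \ref{lem-nu}. Let $T$ be of Lie type and untwisted rank $m$ over a field of order $\ell^f$. We use the order formulas \cite[Section 5.1]{KL}. They show that $\log|T|$ has the order of magnitude $m^2f\log\ell$, that $|\Out T|\ll mf$, and that the $\ell'$-part of $|T|$ divides a product of $m$ numbers $\ell^a-1$ with $a\ll mf$. For a prime $r\ne\ell$, the $r$-adic valuation satisfies $v_r(\ell^a-1)\le v_r(\ell^{2(r-1)}-1)+v_r(a)$. Therefore
$$\nu_\ell(\Aut T)\ll m\big(\log\ell+\log(2mf)\big)\ll\frac{\log(2mf)}{mf}\log|T|.$$
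This proves (i). With Lemma \ref{lem-nu}, it also proves (ii) when $mf\to\infty$.

It remains to treat bounded $mf$ and large $\ell$. Then $\Aut T$ has order $\ell^{O(1)}$ and is linear of bounded degree in characteristic $\ell$. We show that a chain \eqref{chain} in $\Aut T$ has bounded length. Let $O_j$ be the subgroup generated by the $\ell$-elements of $H_j$. Its proper subgroups have index at least $\ell$, so the $O_j$ take only boundedly many values. Fix one value $O$, and apply Theorem \ref{thm-LP} to the first $H_j$ with $O_j=O$. As $\ell$ is large, $\Gamma_1=O\Gamma_2$.

For any $j$ with $O_j=O$, put $K=H_j\cap\Gamma_1=O(H_j\cap\Gamma_2)$. The composition factors of $\Gamma_1/\Gamma_2$ and $\Gamma_3$ have order divisible by $\ell>B$. So $V_j$ is $H_j$-isomorphic to a chief factor above $K$, or to one within the abelian group $(H_j\cap\Gamma_2)/(H_j\cap\Gamma_3)$. Either way $H_j\cap\Gamma_2$ centralizes $V_j$. So does $O$, since $\ell\nmid B!$. Thus $K$ centralizes $V_j$, and so $H_{j+1}K\ne H_j$. It follows that $H_{j+1}\Gamma_1<H_j\Gamma_1$, which can happen only boundedly often.
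\end{proof}

For a prime $p\le B$ and $\eta>0$, put
$$\xi_{p,\eta}(Q)=\sum_T\max\{0,\ \nu_p(T)-\eta\log|T|\},$$
where $T$ runs over the composition factors of $Q$, with multiplicity. The next proof follows the standard analysis of primitive linear groups, which goes back to Suprunenko \cite{Su}.

\begin{lemma}\label{lem-linear}
If $Q\le\GL_u(\F_p)$ is irreducible and primitive, then $\xi_{p,\eta}(Q)\ll_\eta\log^2(2u)$.
\end{lemma}

\begin{proof}
By Clifford's theorem, every normal subgroup of $Q$ acts homogeneously. Its absolutely irreducible constituents are then Galois conjugate, and hence faithful. Let $Z$ be a maximal abelian normal subgroup and $C=\mathsf C_Q(Z)$. Then $Z$ spans a field of degree $f\le u$ over $\F_p$. So $Z$ is cyclic of order dividing $p^f-1$, and $|Q:C|\le u$. The valuation bound in the previous proof gives $\nu_p(Z)\ll\log(2u)$.

Let $F$ be the Fitting subgroup of $C$, and let $L$ be the product of the components of $C$, with simple quotients $T_1,\dots,T_t$. Every characteristic abelian subgroup of $C$ lies in $Z$. So $F$ has center $Z$ and class at most $2$. It has order prime to $p$, and its faithful absolutely irreducible representations have degree $|F:Z|^{1/2}$. Thus $|F:Z|\le u^2$, and $F$ has at most $|\Aut(F/Z)|\,|\mathrm{Hom}(F/Z,Z)|\le2^{O(\log^2(2u))}$ automorphisms fixing $Z$ pointwise.

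A faithful absolutely irreducible representation of $L$ is a tensor product of representations of the components, of degrees $u_i\ge2$ with $\prod u_i\le u$. So $t\le\log u$. Also $|\Out T_i|\ll\log|T_i|\ll u^2$, whence $|\Out L|\le2^{O(\log^2(2u))}$. The generalized Fitting subgroup $FL$ has centralizer $Z$ in $C$. It follows that $|C:ZL|\le2^{O(\log^2(2u))}$.

Only the contribution of the $T_i$ remains. If $T_i$ is sporadic, alternating or of Lie type in characteristic $p$, it contributes $O_\eta(1)$ by Lemma \ref{lem-simple}(i). Otherwise it has Lie rank $m$ over some $\F_q$ with $p\nmid q$. Then $\log u_i\gg m\log q$ by the Landazuri--Seitz bounds \cite{LS}, so $\log|T_i|\ll\log^2u_i$. Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-red}]
Fix a chief series of $G$. Decompose each non-abelian factor into its simple direct factors. Each abelian factor is induced from a primitive module. So it is a direct sum of subspaces $U$, permuted by $G$, such that the stabilizer of $U$ induces an irreducible primitive group $Q_U$ on it. Call these simple factors and subspaces \emph{layers}. The product of their orders is $|G|$.

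Let $\eta=\varepsilon/(2B+1)$. By Lemmas \ref{lem-simple} and \ref{lem-linear}, there is $b=b(B,\varepsilon)$ such that layers of order greater than $b$ satisfy the following. A non-abelian layer $T$ has $\theta_B(\Aut T)\le\eta\log|T|$, and an abelian layer $U$ of characteristic $p\le B$ has $\xi_{p,\eta}(Q_U)\le\eta\log|U|$.

Let $\Omega$ be the disjoint union of the layers of order at most $b$, together with one point for each other layer. Then $|\Omega|\le b\log|G|$, and $G$ acts on $\Omega$ by conjugation. Let $G_1$ be the kernel. By Theorem \ref{thm-perm}, $\Do(G/G_1)\le|G|^\varepsilon$ for large $G$. The group $G_1$ normalizes every layer and centralizes those of order at most $b$.

Take a chain \eqref{chain} in $G_1$. The layers are the factors of a $G_1$-invariant series of $G$, which we intersect with $H_j$. By the Jordan--H\"older theorem, $V_j$ is $H_j$-isomorphic to a section of one of the resulting factors; assign $j$ to the corresponding layer. This layer has order greater than $b$, since $V_j$ is non-central.

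If the layer is a non-abelian group $T$, then $V_j$ is a chief factor of the image of $H_j$ in $\Aut T$. So at most $\theta_B(\Aut T)$ indices are assigned to $T$. In total, at most $\eta\log|G|$ indices are assigned to non-abelian layers.

Otherwise the layer has characteristic $p\le B$. Let $Q_p$ be the group induced by $G_1$ on the direct sum of all layers $U$ of characteristic $p$ and order greater than $b$. A nontrivial irreducible group in characteristic $p$ is not a $p$-group. So $\nu_p$ of the image of $H_j$ in $Q_p$ drops at step $j$, and at most $\nu_p(Q_p)$ indices are assigned to these layers. Intersecting the kernels on the layers one at a time gives a normal series of $Q_p$ whose factors are normal subgroups of the groups $Q_U$. Hence
$$\nu_p(Q_p)\le\eta\log|Q_p|+\sum_U\xi_{p,\eta}(Q_U)\le2\eta\log|G|.$$
Altogether, $\theta_B(G_1)\le(2B+1)\eta\log|G|=\varepsilon\log|G|$.
\end{proof}

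\section{General Upper Bounds}\label{sec-gen}

We can now prove two bounds that hold for all finite groups. The first concerns ordered sequences.

\begin{theorem}\label{thm-ordered}
Let $\varepsilon>0$. Every free, $E$-bounded sequence $Y$ over a finite group $G$ satisfies $|Y|\ll_\varepsilon E\,|G|^\varepsilon$. In particular,
$$\ee(G)\le\Do(G)\ll_\varepsilon\ee(G)\,|G|^\varepsilon.$$
\end{theorem}

\begin{proof}
As $|Y|<|G|$, we may assume $G$ is large. Take $B$ from Theorem \ref{thm-chief} for $\varepsilon/4$. Theorem \ref{thm-red} gives $G_1\unlhd G$ such that both $\Do(G/G_1)$ and $(2\cdot B!)^{\theta_B(G_1)}$ are at most $|G|^{\varepsilon/4}$. By Lemma \ref{lem-basic}(i), $Y$ has a block sequence over $G_1$ of length at least $\lfloor|Y|\,|G|^{-\varepsilon/4}\rfloor$. Apply Theorem \ref{thm-chief} to it.
\end{proof}

The second bound is our main result.

\begin{theorem}\label{thm-main}
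For every $\varepsilon>0$ and every sufficiently large finite group $G$,
$$\ee(G)\le\DD(G)\le\ee(G)\,|G|^\varepsilon.$$
\end{theorem}

To split a product-one sequence, we must control the products of both parts. Using Theorem \ref{thm-ordered} in $G\times G$ would give only $\ee(G)^2$. Instead, we control the second product modulo a commutator subgroup and then correct it by reordering. The following lemma makes this possible. It is a quantitative form of Grynkiewicz's observation \cite[Section 3]{Gr} that a set of products keeps growing until it is invariant under conjugation.

\begin{lemma}\label{lem-reorder}
Let $L$ be a finite group, $\lambda=\lambda(L)$ and $\Delta=\Do(L)$. If $T$ is $14\Delta\lambda^3$-spread over $L$, then $\pi(T)$ is a full coset of $L'$.
\end{lemma}

\begin{proof}
Put $\eta=1/(7\Delta\lambda)$. Let $U$ and $X$ be sequences over $L$ such that $X$ generates $L$ and $A=\pi(U)$ has size at most $|L'|/2$. We claim that
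\begin{equation}\label{grow}
|\pi(U\bdot X)|\ge(1+\eta)|A|.
\end{equation}
Suppose not. For terms $x,y$ of $X$, the sets $xA\cup Ax$ and $Axy\cup Ayx$ then have size less than $(1+\eta)|A|$. So conjugation by $x$, and right multiplication by $c=xyx^{-1}y^{-1}$, each change $A$ by a symmetric difference of size at most $2\eta|A|$. We have $\ord(c)\le\Delta$, and by Lemma \ref{lem-basic}(ii) every $g\in L$ is a product of at most $\Delta$ elements of $X$. Hence
\begin{equation}\label{overlap}
|Ah\cap A|\ge(1-3\eta\Delta)|A|=\Big(1-\frac3{7\lambda}\Big)|A|\qquad\text{for all }h=g^{-1}c^jg.
\end{equation}

Choose conjugates $c_1,\dots,c_u$ of such commutators that generate $L'$, with $u\le\lambda$. Let $h=g^{-1}c_i^jg$, where $g\in L$, $i\in[1,u]$ and $j$ modulo $\ord(c_i)$ are uniformly random. In a nontrivial irreducible representation $\rho$ of $L'$, the operator $\mathbb E\rho(h)$ is scalar by Schur's lemma. The scalar is the average relative dimension of the fixed space of $g^{-1}c_ig$. For each $g$, these $u$ fixed spaces intersect trivially, so the scalar is at most $1-1/\lambda$. Decomposing the indicator function of $A$ on its $L'$-coset gives
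$$\mathbb E|Ah\cap A|\le|A|-\frac1\lambda\Big(|A|-\frac{|A|^2}{|L'|}\Big)\le\Big(1-\frac1{2\lambda}\Big)|A|.$$
This contradicts \eqref{overlap} and proves \eqref{grow}.

By Lemma \ref{lem-spread}(i), $T$ contains $14\Delta\lambda^2$ disjoint generating subsequences. By \eqref{grow}, the products of the union of any $7\Delta\lambda^2$ of them cover more than half of an $L'$-coset. The product of two such sets is a full coset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix an integer $k\ge4/\varepsilon$, and put
$$e=\ee(G),\qquad\lambda=\lambda(G),\qquad M=\lceil|G|^{1/k}\rceil,\qquad F=\lceil|G|^{1/k^2}\rceil.$$
Take $G$ so large that $F\ge30\lambda^3$ and that, for all $E$, every free, $E$-bounded sequence over a group of order at most $|G|^2$ has length less than $EF$. This is possible by Theorem \ref{thm-ordered}. In particular, $\Do(G)\le eF$.

Let $S$ be an atom. Apply Lemma \ref{lem-spread}(ii) with $s_j=eMF^{2j}$ to obtain $L_0\ge\dots\ge L_k$. For some $j<k$, we have $|L_j':L_{j+1}'|\le M$. Write $K=L_j$, $L=L_{j+1}$ and $s=s_j$. Then at most $s\lambda$ terms of $S$ lie outside $K$, and $S_L$ is $sF^2$-spread over $L$.

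Let $T$ be a longest subsequence of $S_L$, possibly empty, such that $\pi(T)\subseteq L'$ and $S\bdot T^{[-1]}$ is nonempty and product-one. Order $S\bdot T^{[-1]}$ as $g_1,\dots,g_n$ with $g_1\cdots g_n=1$, and put $q_i=g_1\cdots g_{i-1}$. Let $Y$ be the ordered sequence of the elements
$$y_i=\big(q_ig_i^{-1}q_i^{-1},\ g_iL'\big)\in G\times L/L',\qquad\text{where $i\in[2,n]$ and $g_i\in L$}.$$
As in \eqref{flip}, the first coordinate of $y_I$ is the product $g_1\cdots g_n$ with the positions in $I$ deleted. If $y_I=1$ for a nonempty $I$, the terms in these positions could be added to $T$. So $Y$ is free.

We claim that $Y$ is $s\lambda$-bounded. In a block sequence of $Y$, at most $s\lambda$ blocks $I$ have some $g_i\notin K$ with $\min I\le i\le\max I$. For any other block, with $q=q_{\min I}$, we have
$$y_I=(quq^{-1},\,vL'),\qquad\text{where }u\in K,\quad v\in L,\quad uv\in K'.$$
Thus $v^{\ord(u)}\in K'\cap L$. Since $|(K'\cap L):L'|\le M$, the order of $y_I$ is at most $eM\le s\lambda$, as claimed.

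It follows that $|S_L|-|T|\le|Y|+1\le s\lambda F$. Therefore every proper subgroup of $L$ misses at least
$$sF^2-s\lambda F\ge eF^2/2\ge14\,\Do(L)\lambda(L)^3$$
terms of $T$. By Lemma \ref{lem-reorder}, $\pi(T)=L'$, so $T$ is product-one. As $S$ is an atom, $T$ must be empty. Hence, for large $G$,
$$|S|\le s_{j+1}\lambda+s\lambda F\le2\lambda eMF^{2k}\le e\,|G|^{4/k}.$$
The lower bound is part of \eqref{basic}.
\end{proof}

We close with some consequences. Part (ii) replaces the term $2|G'|$ in Grynkiewicz's bound by a subpolynomial factor. Here $\beta(G)$ is the Noether number of $G$ in characteristic zero.

\begin{corollary}
Let $\varepsilon>0$, and let $G$ be a sufficiently large finite group.
\begin{itemize}
\item[(i)] If $\DD(G)\ge|G|^a$, then $G$ has a cyclic subgroup of order at least $|G|^{a-\varepsilon}$.
\item[(ii)] $\DD(G)\le(\dd(G)+1)\,|G|^\varepsilon$ and $\DD(G)\le\beta(G)\,|G|^\varepsilon$.
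\item[(iii)] $\DD(G)\le\DD(N)\,\DD(G/N)\,|G|^\varepsilon$ for every $N\unlhd G$.
\end{itemize}
Moreover, $\DD(\PSL_n(q))=q^{n-1+o(1)}$ for fixed $n\ge2$ and $q\to\infty$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm-main} with \eqref{basic}, with $\ee(G)\le\beta(G)$ \cite{Sch}, and with $\ee(G)\le\ee(N)\ee(G/N)$. For the last statement, a matrix in $\GL_n(\F_q)$ generates an algebra of dimension at most $n$, so its projective order is at most $(q^n-1)/(q-1)$. A power of a Singer cycle attains this bound in $\PSL_n(q)$ up to a factor of at most $n$.
\end{proof}

\end{document}
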